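\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{step}[1]{\begin{trivlist}\item[]{\bf (#1)}\ \ \sl\ignorespaces}{\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ev}{\mathrm{Even}}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\zz}{\mathsf{z}}

\title{\bf Cyclic Orderings of the Hypercube with Long Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\it Gray code} is a cyclic ordering of the binary strings of length $n$ in which neighbouring strings differ in one bit. Let $\rho(n)$ be the largest $r$ for which some Gray code changes $r$ different bits in every $r$ consecutive steps. Clearly $\rho(n)\le n$, and in 2003 Goddyn and Gvozdjak proved that $\rho(n)\ge n-O(\log n)$. We remove the logarithm, showing that $\rho(n)\ge n-11$ for all $n$.
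\end{abstract}

\section{Introduction}

An $n$-bit {\bf Gray code} is a directed Hamilton cycle of the $n$-dimensional hypercube. Listing the coordinate which changes at each step gives a cyclic sequence of length $2^n$, the {\bf word} of the code. A cyclic word is {\bf $r$-spaced} if any $r$ consecutive letters are distinct. For a Gray code, this says that a bit which has just changed keeps its value for at least $r$ strings, or equivalently, that every subpath with $r$ edges is a shortest path in the cube. For $n\ge 2$, let $\rho(n)$ be the largest $r$ for which some $n$-bit Gray code has an $r$-spaced word.

There is an easy upper bound. A word on $n$ letters cannot be $(n+1)$-spaced. If it is $n$-spaced, then it repeats one permutation of the letters over and over, and the corresponding walk closes up after $2n$ steps. Hence $\rho(n)\le n-1$ for $n\ge 3$. At the other extreme, the reflected Gray code is only $2$-spaced.

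The problem of determining $\rho(n)$ was studied by Goddyn, Lawrence and Nemeth \cite{GLN}, who gave a linear lower bound. Accounts of it can be found in \cite[Section 7.2.1.1]{Knu} and in the surveys \cite{Sav,Mut}. The strongest general result that we know of appears in \cite{GodGvo}.

\begin{theorem}[Goddyn and Gvozdjak]\label{the-GG}
For all $n\ge 2$, $\rho(n)\ge n-3\log_2 n$.
\end{theorem}

Their argument gives a somewhat smaller coefficient than $3$. However, it is recursive and loses a constant each time the dimension doubles, so a logarithmic term remains. This leaves the following question.

\begin{problem}\label{prob}
Is $n-\rho(n)$ bounded by a constant?
\end{problem}

We show that it is.

\begin{theorem}\label{the-main}
For all $n\ge 3$, we have $n-11\le \rho(n)\le n-1$.
\end{theorem}

When $n-3\ge 4$ is a power of $2$, we obtain the better bound $\rho(n)\ge n-3$. We do not determine the exact value of $\rho(n)$, and we have not tried to optimize the constant $11$. The proof is constructive and does not use Theorem \ref{the-GG}.

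For a finite set $X$ of {\bf letters}, $Q(X)$ denotes the hypercube on $\F_2^X$. We identify a letter with its unit vector, so that a {\bf $y$-arc} is an arc $u\to u+y$, and $u$ is its {\bf tail}. The vectors of even weight in $\F_2^X$ form a subspace $\Ev(X)$. For $X'\subseteq X$, we regard $\F_2^{X'}$ as a subspace of $\F_2^X$, and the {\bf $X'$-part} of a vector is its restriction to $X'$.

All cycles are directed. We write $V(C)$ for the vertex set of a cycle $C$, and $C+d$ for its translate by a vector $d$. A cycle is $r$-spaced if its word is. The {\bf distance} between two positions of a cyclic word is the number of steps from one to the other, taken the shorter way round. Thus a word is $r$-spaced when equal letters are at distance at least $r$. A {\bf segment} is a set of consecutive positions, and the distance between two sets of positions is the least distance between their members. The word $W$ repeated $k$ times is written $W^k$.

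\subsection{Idea behind the proof}

The steps of a Gray code are vectors, and so they are the elements of a binary matroid. An $r$-spaced word is a cyclic ordering of this matroid in which any $r$ consecutive elements are independent. Orderings of this kind go back to Kajitani, Ueno and Miyano \cite{KUM}. McGuinness \cite{McG} constructed them for paving matroids by setting a basis aside, ordering the other elements, and then putting the basis back as one block, with the gap and the order of the block chosen so that the windows across its two ends stay independent. Our construction resembles this scheme in that it inserts blocks. Our blocks are cycles of the cube whose words consist of several bases in a row, and we choose a gap and a translate of the block.

To illustrate, take the $4$-cycle with word $1212$ in one half of the $3$-cube, and its translate by the sum of the letters $1$ and $3$ in the other half. Inserting the second cycle into the first at a $1$-arc gives the word $3212\,3212$. This is the old periodic word with two letters overwritten by the spare letter $3$. The same happens in general. If a block is inserted in phase with its surroundings, then only the spare letter can spoil the spacing. In Section 2 we show that one spare letter suffices for exponentially many insertions.

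Two difficulties remain, and each would cost about $\log_2 n$ letters if handled recursively. First, one spare letter only joins cycles which differ in one half of the coordinates. In Section 3 we take two copies of the cube, join along one half of the coordinates in the first copy and along the other half in the second, and then insert the resulting cycles into one another. This deals with run lengths that are powers of $2$. Second, other run lengths do not divide $2^n$. In Section 4 we interleave two codes from Section 3 with a third group of letters, which is used at an adjustable rate.

Interleaving a code on one factor of the cube with a family of parallel walks on another factor is the method of \cite{GLN,GodGvo}, and Proposition \ref{pro-join} plays the role of the {\it streams} in \cite{GodGvo}. The cycle in Section 4 is a variant of the diagonal Hamilton cycles of Trotter and Erd\H{o}s \cite{TroErd}.

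\section{Inserting a cycle into a cycle}

All of our insertions have the following form.

\begin{observation}\label{obs-insert}
Let $C$ and $C'$ be vertex-disjoint cycles in $Q(X)$, and let $y,j\in X$ be distinct. Suppose that $C$ contains the arc $u\to u+y$ and $C'$ contains the arc $u+y+j\to u+j$. Let $yU$ and $yU'$ be the words of $C$ and $C'$, starting with these arcs. Then there is a cycle on $V(C)\cup V(C')$ with word $jU'jU$ which contains all the other arcs of $C$ and $C'$.
\end{observation}

\begin{proof}
Go from $u$ to $u+j$, follow $C'$ to $u+y+j$, go to $u+y$, and follow $C$ to $u$.
\end{proof}

We call this {\bf inserting} $C'$ into $C$. It is always possible when $C'=C+y+j$ is disjoint from $C$, and the resulting word is then $(jU)^2$. The next fact is well known.

\begin{observation}\label{obs-mono}
For all $n\ge2$, $\rho(n+1)\ge\rho(n)$.
\end{observation}

\begin{proof}
Let $C$ be an $r$-spaced Hamilton cycle of $Q(X)$ with word $yU$, and let $j$ be a new letter. Inserting $C+y+j$ into $C$ gives a Hamilton cycle of $Q(X\cup\{j\})$ with word $(jU)^2$, which is $r$-spaced.
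\end{proof}

We now repeat this operation, always with the same letter $j$.

\begin{proposition}\label{pro-join}
Let $C$ be an $r$-spaced cycle in $Q(X)$ with word $W$. Let $j\in X$, $Y\subseteq X\setminus\{j\}$ and $D=\Ev(Y\cup\{j\})$. Suppose that the translates $C+d$, $d\in D$, are pairwise disjoint. Suppose also that $W$ has two segments $S$ and $S'$, each containing every letter of $Y$, which are at distance at least $r$ from each other and from every $j$ in $W$. Then there is an $r$-spaced cycle $\Gamma$ with vertex set $V(C)+D$ such that:
\begin{itemize}
\item[{\rm (i)}] the word of $\Gamma$ is obtained from $W^{|D|}$ by replacing some occurrences of letters of $Y$ with $j$;
\item[{\rm (ii)}] for all $d\in D$, $\Gamma$ contains every arc of $C+d$ whose letter is not in $Y$;
\item[{\rm (iii)}] some copy of $S'$ in the word of $\Gamma$ is unchanged and is at distance at least $r$ from every $j$.
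\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|Y|$. If $Y$ is empty, take $\Gamma=C$. Otherwise, choose $y\in Y$ and an occurrence of $y$ in $S$, and insert $C+y+j$ into $C$ at this arc. The resulting cycle $C_1$ has vertex set $V(C)+\{0,y+j\}$. Its word $W_1$ is obtained from $W^2$ by replacing the two copies of the chosen occurrence with $j$.

The two new occurrences of $j$ lie in copies of $S$, so they are at distance at least $r$ from the old ones. They are at distance $|W|\ge r$ from each other. Hence $W_1$ is $r$-spaced. The two copies of $S'$ in $W_1$ are unchanged and are at distance at least $r$ from every $j$. They are also at distance at least $r$ from each other, since a copy of $S$ lies between them in both directions.

Let $Y_1=Y\setminus\{y\}$ and $D_1=\Ev(Y_1\cup\{j\})$. Since $D=D_1\oplus\{0,y+j\}$, the translates of $C_1$ by $D_1$ are pairwise disjoint, and their union is $V(C)+D$. Apply the inductive assumption to $C_1$ and $Y_1$, using the two copies of $S'$ as the segments. The cycle obtained satisfies (i) and (iii). It satisfies (ii) because $C_1$ contains all arcs of $C$ and $C+y+j$ except for two $y$-arcs.
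\end{proof}

\section{Run lengths which are powers of two}

We begin with two observations on partitioning a cube into translates of a cycle.

\begin{observation}\label{obs-lift}
Let $X$ and $X'$ be disjoint, and let $I$ be a cycle in $Q(X)$ with word $x_1\cdots x_\ell$, starting at $0$. Let $x_1',\dots,x_\ell'$ be letters of $X'$, not necessarily distinct. Let $N$ be the set of the first $2\ell$ vertices of the walk from $0$ with word $x_1'x_1x_2'x_2\cdots x_\ell'x_\ell$. Then these vertices are distinct, and the sets $N+d$, $d\in\Ev(X')$, partition $V(I)\times\F_2^{X'}$.
\end{observation}

\begin{proof}
Each vertex of $I$ is the $X$-part of exactly two of these vertices. The two differ by a letter of $X'$, so one $X'$-part has even weight and the other has odd weight.
\end{proof}

The following is a standard fact, closely related to Hamming codes (compare \cite{Ram}).

\begin{observation}\label{obs-tile}
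If $h\ge2$ is a power of $2$, then the vertex set of $Q(\{x_1,\dots,x_h\})$ can be partitioned into translates of a cycle with word $(x_1\cdots x_h)^2$.
\end{observation}

\begin{proof}
This is clear for $h=2$. Suppose that it holds for $h$, with cycle $I$ in $Q(X)$, and let $X'=\{x_1',\dots,x_h'\}$ be a set of new letters. By Observation \ref{obs-lift}, the closed walk with word $(x_1'x_1\cdots x_h'x_h)^2$ is a cycle whose translates by $\Ev(X')$ partition $V(I)\times \F_2^{X'}$. Translating further within $\F_2^X$ gives a partition of $Q(X\cup X')$.
\end{proof}

\begin{proposition}\label{pro-power}
If $L\ge4$ is a power of $2$, then $\rho(L+3)\ge L$.
\end{proposition}

\begin{proof}
Let $h=L/2$. We use the $L+3$ letters of
$$E=\{f,f',e_2,\dots,e_h\},\qquad O=\{o_1,\dots,o_h\}\qquad\text{and}\qquad\{j,g\}.$$
Let
$$R=f\,o_1\,e_2\,o_2\cdots e_h\,o_h\qquad\text{and}\qquad R'=f'\,o_1\,e_2\,o_2\cdots e_h\,o_h .$$
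Let $I_O$ be the cycle from $0$ in $Q(O)$ with word $(o_1\cdots o_h)^2$, and let $I_E$ be the closed walk from $0$ in $Q(E)$ with word $(fe_2\cdots e_hf'e_2\cdots e_h)^2$.

\begin{step}{A}
$I_E$ is a cycle. Moreover, $Q(O)$ can be partitioned into translates of $I_O$, and $Q(E)$ can be partitioned into the same number of translates of $I_E$.
\end{step}

\begin{proof}
By Observation \ref{obs-tile}, $Q(O)$ has such a partition, and $Q(E\setminus\{f\})$ has a partition into translates $I+u$ of the cycle $I$ from $0$ with word $(f'e_2\cdots e_h)^2$. Inserting $I+f'+f$ into $I$ at its first arc gives $I_E$. The same vectors $u$ therefore give a partition of $Q(E)$ into translates of $I_E$.
\end{proof}

Fix these two partitions, and call their parts {\bf tiles}. An {\bf $O$-slab} is the set of all vertices of the $(L+3)$-cube whose $g$-coordinate is $0$ and whose $O$-part lies in a given tile. Its {\bf free letters} are those of $E\cup\{j\}$. An {\bf $E$-slab} is the set of all vertices whose $g$-coordinate is $1$ and whose $E$-part lies in a given tile. Its free letters are those of $O\cup\{j\}$. The slabs partition the cube, and each slab is invariant under translation by its free letters.

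\begin{step}{B}
Each slab $T$ is the vertex set of an $L$-spaced cycle $\Gamma$ with the following properties.
\begin{itemize}
\item[{\rm ({\bf b1})}] The word of $\Gamma$ is obtained from a power of $RR'$ by replacing some letters other than $f'$ with $j$.
\item[{\rm ({\bf b2})}] Some $f'$-arc of $\Gamma$ is at distance at least $L$ from every $j$.
\item[{\rm ({\bf b3})}] If $T$ is an $O$-slab, then every vector of $\F_2^E$ is the $E$-part of the tail of an $f'$-arc of $\Gamma$. If $T$ is an $E$-slab, then every vector of $\F_2^O$ is the $O$-part of the tail of an $f'$-arc of $\Gamma$.
\end{itemize}
\end{step}

\begin{proof}
Let $C$ be the closed walk from $0$ with word $(RR')^2$. Its letters alternate between $E$ and $O$, and those in $E$ trace $I_E$. By Observation \ref{obs-lift} (applied after moving the starting point by one step), $C$ is a cycle, and its translates by $\Ev(O\cup\{j\})$ partition $V(I_E)\times\F_2^{O\cup\{j\}}$.

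On the other hand, the letters of $O$ in $RR'$ trace $I_O$. Let $N$ be the set of the first $2L$ vertices of $C$. By Observation \ref{obs-lift}, the translates of $N$ by $\Ev(E\cup\{j\})$ partition $V(I_O)\times\F_2^{E\cup\{j\}}$. The letters of $RR'$ sum to $f+f'$, so $V(C)=N+\{0,f+f'\}$. Let $E_0=E\setminus\{f'\}$. Then
$$\Ev(E\cup\{j\})=\Ev(E_0\cup\{j\})\oplus\{0,f+f'\}.$$
It follows that the translates of $C$ by $\Ev(E_0\cup\{j\})$ partition $V(I_O)\times\F_2^{E\cup\{j\}}$.

The word $(RR')^2$ is $L$-spaced and contains no $j$. It has two segments which read $Rf'$. They are at distance $L$ from each other, and each contains every letter of $E\cup O$. We may therefore apply Proposition \ref{pro-join} with $r=L$, taking $Y=E_0$ for an $O$-slab and $Y=O$ for an $E$-slab. A suitable translate of the resulting cycle has vertex set $T$.

Properties ({\bf b1}) and ({\bf b2}) follow from (i) and (iii). Since $f'\notin Y$, it follows from (ii) that the cycle contains all translates of the two $f'$-arcs of $C$ by $\Ev(Y\cup\{j\})$. The $Y$-parts of the vectors in this subspace take all possible values. This gives ({\bf b3}) for an $E$-slab. It also gives ({\bf b3}) for an $O$-slab, because the tails of the two $f'$-arcs of $C$ have different $f'$-coordinates.
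\end{proof}

We call an arc as in ({\bf b2}) {\bf clean}. Note that ({\bf b1})--({\bf b3}) are preserved by translation. By ({\bf A}), we can list the slabs as $T_1,\dots,T_s$ so that the two kinds alternate.

\begin{step}{C}
There are cycles $\Gamma_1,\dots,\Gamma_s$ as in {\rm ({\bf B})}, with $V(\Gamma_i)=T_i$, and vertices $u_2,\dots,u_s$, such that for all $i\ge2$, $u_i\to u_i+f'$ is an arc of $\Gamma_{i-1}$ and $u_i+f'+g\to u_i+g$ is a clean arc of $\Gamma_i$.
\end{step}

\begin{proof}
Choose $\Gamma_1$ arbitrarily, and suppose that $\Gamma_{i-1}$ has been chosen. Take any cycle $\Gamma$ on $T_i$ as in ({\bf B}), and let $v$ be the tail of a clean arc of $\Gamma$.

Suppose that $T_i$ is an $O$-slab. Then $T_{i-1}$ is an $E$-slab, so by ({\bf b3}) there is an $f'$-arc of $\Gamma_{i-1}$ whose tail $u_i$ has the same $O$-part as $v$. If instead $T_i$ is an $E$-slab, then ({\bf b3}) gives an $f'$-arc of $\Gamma_{i-1}$ whose tail $u_i$ has the same $E$-part as $v+f'$. In both cases $u_i$ and $v$ have different $g$-coordinates, so $d=v+u_i+f'+g$ is a sum of free letters of $T_i$. Let $\Gamma_i=\Gamma+d$.
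\end{proof}

For $1<i<s$, the two arcs of $\Gamma_i$ singled out in ({\bf C}) are different, since adding $g$ to their tails gives a vertex of $T_{i-1}$ and a vertex of $T_{i+1}$, respectively. Starting with $\Gamma_1$, we can thus insert $\Gamma_2,\dots,\Gamma_s$ in turn, using Observation \ref{obs-insert} with the letters $f'$ and $g$. The result is a Hamilton cycle.

Every insertion cuts both words at an occurrence of $f'$. By ({\bf b1}), the final word is therefore obtained from a power of $RR'$ by replacing some occurrences of $f'$ with $g$ and some other letters with $j$. In particular, equal letters of $E\cup O$ are at distance at least $L$, and occurrences of $g$ are at distance at least $2L$.

Suppose that two occurrences of $j$ are at distance less than $L$. Then at most one $g$ lies between them. If there is none, then they occur at distance less than $L$ in a single $\Gamma_i$, which is impossible. If there is one, then it joins $\Gamma_{i-1}$ and $\Gamma_i$ for some $i$. One of the two occurrences then lies in $\Gamma_i$ at distance less than $L$ from the clean arc in ({\bf C}), which is again impossible. Hence the Hamilton cycle is $L$-spaced.
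\end{proof}

\section{Balanced cycles in a torus}

For even $M$, let $\mathcal T_M$ be the directed graph on $\Z_M\times\Z_M\times\Z_2$ in which an $\xx$-arc, a $\yy$-arc and a $\zz$-arc add $1$ to the first, second and third coordinate, respectively. We need a Hamilton cycle of $\mathcal T_M$ in which $\xx$ and $\yy$ occur at nearly the same steady rate, and $\zz$ occurs at a rate of our choosing.

\begin{proposition}\label{pro-torus}
Let $a\ge8$ be a power of $2$, let $M=2^{a+3}$, and let $m$ be an integer with $a\le m\le 2a-3$. Let $c=2(m-a)+2$. Then $\mathcal T_M$ has a directed Hamilton cycle such that:
\begin{itemize}
\item[{\rm (i)}] among any $2m-1$ consecutive arcs, there are at most $a$ $\xx$-arcs, at most $a$ $\yy$-arcs and at most $c$ $\zz$-arcs;
\item[{\rm (ii)}] the total number of $\zz$-arcs is at least $2c^2+4c$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P=4a$, and note that $M/P$ is an even integer. We choose an odd multiple $p$ of $1/P$ and an odd multiple $\theta$ of $P/M$ such that
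\begin{equation}\label{eq-rates}
\frac{a-1}{m}\le p\le\frac am\qquad\text{and}\qquad \frac{m-a}{a-1}\le\theta\le\frac{m-a+1}{a}.
\end{equation}
This is possible because the first interval has length $1/m\ge 2/P$, and the second has length
$$\frac{2a-1-m}{a(a-1)}\ \ge\ \frac{2}{a(a-1)}\ \ge\ \frac{a}{2^a}\ =\ \frac{2P}{M}.$$
Both intervals lie in $[0,1]$, and neither $0$ nor $1$ is an odd multiple of $1/P$ or of $P/M$. Thus $0<p,\theta<1$. For integers $i$ and $\tau$, let
$$\kappa(i)=\lfloor\theta i\rfloor\qquad\text{and}\qquad\lambda(\tau)=\lfloor p(\tau+1)\rfloor-\lfloor p\tau\rfloor .$$
Then $\lambda$ takes values in $\{0,1\}$ and has period $P$, and $\kappa(i+M)=\kappa(i)+\theta M$, where $\theta M$ is an odd multiple of $P$.

The vertices with first coordinate $i$ form {\bf layer} $i$. It is a {\bf $\zz$-layer} if $\kappa(i+1)=\kappa(i)+1$, and a {\bf $\yy$-layer} otherwise. This depends only on $i$ modulo $M$. A vertex $(i,k,t)$ is {\bf even} if $i+k+t$ is even, and is {\bf odd} otherwise. An even vertex is determined by $(i,k)$. We give it the {\bf level} $\tau=k+\kappa(i)$, which is well defined modulo $P$.

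From each even vertex we take two steps, called a {\bf move}, according to the following table.
$$
\begin{array}{c|cc}
 & \lambda(\tau)=0 & \lambda(\tau)=1\\ \hline
\yy\text{-layer} & \yy\zz & \yy\xx\\
\zz\text{-layer} & \zz\yy & \zz\xx
\end{array}
$$
Within a layer, the first step is the same for all even vertices. The first steps therefore match the even vertices with the odd vertices.

\begin{step}{A}
The moves form a Hamilton cycle of $\mathcal T_M$.
\end{step}

\begin{proof}
It suffices to show that the moves permute the even vertices in a single cycle. The moves $\yy\zz$ and $\zz\yy$ send $(i,k)$ to $(i,k+1)$. The move $\yy\xx$ sends it to $(i+1,k+1)$ and leaves $\kappa$ unchanged. The move $\zz\xx$ sends it to $(i+1,k)$ and increases $\kappa$ by $1$. In each case the level increases by $1$.

In the coordinates $(i,\tau)$, the set of even vertices is $\Z^2/\Lambda$, where $\Lambda$ is generated by $(M,\theta M)$ and $(0,M)$. The moves are given by the permutation
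$$\Phi(i,\tau)=(i+\lambda(\tau),\,\tau+1).$$
Every orbit of $\Phi$ meets the subgroup $G=(\Z\times P\Z)/\Lambda$, and $\Phi^P$ acts on $G$ by adding $(pP,P)$. So we need only show that this element generates $G$.

The order of $G$ is $M^2/P$, a power of $2$. Dividing second coordinates by $P$ identifies $G$ with the quotient of $\Z^2$ by the vectors $(M,\theta M/P)$ and $(0,M/P)$. Modulo $2$, these vectors are $(0,1)$ and $(0,0)$. Hence $G/2G$ has order $2$, and its nonzero class consists of the elements with odd first coordinate. A finite abelian $2$-group with $|G/2G|=2$ is cyclic, and any element outside $2G$ generates it. As $pP$ is odd, $(pP,P)$ generates $G$.
\end{proof}

\begin{step}{B}
Any $m$ consecutive moves contain at most $a$ $\xx$-arcs, at most $a$ $\yy$-arcs and at most $c$ $\zz$-arcs.
\end{step}

\begin{proof}
Suppose that the first of the moves starts at $(i,\tau)$. The number of moves which contain $\xx$ is
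$$\nu=\lfloor p(\tau+m)\rfloor-\lfloor p\tau\rfloor .$$
By \eqref{eq-rates} we have $a-1\le pm\le a$, and hence $a-1\le \nu\le a$. These $\nu$ moves leave the layers $i,\dots,i+\nu-1$. The number of them of the form $\zz\xx$ is therefore
$$\nu_0=\lfloor\theta(i+\nu)\rfloor-\lfloor\theta i\rfloor .$$
Again by \eqref{eq-rates}, we have $m-a\le\theta\nu\le m-a+1$, and hence $m-a\le\nu_0\le m-a+1$.

Every move other than $\zz\xx$ contains one $\yy$-arc, so there are $m-\nu_0\le a$ $\yy$-arcs. Every move other than $\yy\xx$ contains one $\zz$-arc, so the number of $\zz$-arcs is
$$m-(\nu-\nu_0)\le m-(a-1)+(m-a+1)=c.\qedhere$$
\end{proof}

Any $2m-1$ consecutive arcs lie within $m$ consecutive moves, so (i) follows from ({\bf B}). Finally, the cycle consists of $M^2$ moves, and $(1-p)M^2$ of them have $\lambda(\tau)=0$. Each of these contains a $\zz$-arc. Since $1-p\ge 1/P$ and $c\le 2a-4$, the number of $\zz$-arcs is at least $M^2/P\ge 8a^2\ge 2c^2+4c$. This proves (ii).
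\end{proof}

\section{Proof of Theorem \ref{the-main}}

The upper bound was proved in the introduction. For the lower bound, we first treat a range of odd dimensions.

\subsection{The case $n=2m+9$}

\begin{proposition}\label{pro-odd}
Let $a\ge8$ be a power of $2$, and let $m$ be an integer with $a\le m\le2a-3$. Then $\rho(2m+9)\ge 2m-1$.
\end{proposition}

\begin{proof}
Let $r=2m-1$, $c=2(m-a)+2$ and $M=2^{a+3}$. Take disjoint sets of letters $A$, $B$ and $Z=\{z_1,\dots,z_c,j\}$, where $|A|=|B|=a+3$. There are $2(a+3)+c+1=2m+9$ letters in all.

By Proposition \ref{pro-power}, $Q(A)$ and $Q(B)$ have $a$-spaced Hamilton cycles $H_A$ and $H_B$. Number the vertices of each cycle in order by $\Z_M$, beginning at the zero vector. Define
$$\pi:\F_2^{A\cup B\cup Z}\to\Z_M\times\Z_M\times\Z_2$$
by recording the number of the $A$-part, the number of the $B$-part, and the parity of the weight of the $Z$-part. The fibres of $\pi$ are the cosets of $\Ev(Z)$.

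Let $K$ be the Hamilton cycle of $\mathcal T_M$ given by Proposition \ref{pro-torus}. The number of its $\zz$-arcs is even, say $2w$, and $w\ge c^2+2c$. Let $\beta$ be the remainder of $w$ modulo $c$. Then $w=\alpha c+\beta(c+1)$ for an integer $\alpha\ge2$. Let
$$U=(z_1\cdots z_c)^\alpha\,(z_1\cdots z_c\,j)^\beta .$$
The cyclic word $U^2$ has length $2w$ and is $c$-spaced, and its letters sum to zero.

Read the word of $K$ from the vertex $(0,0,0)$. Replace the successive letters $\xx$ with the successive letters of $H_A$, going round $H_A$ as often as necessary. Replace the letters $\yy$ with those of $H_B$ in the same way, and the letters $\zz$ with those of $U^2$. Call the resulting word $W$. The numbers of $\xx$-arcs and $\yy$-arcs in $K$ are multiples of $M$, so $H_A$ and $H_B$ are each traversed a whole number of times. Thus the walk $C$ from $0$ with word $W$ is closed, and $\pi$ maps it onto $K$. It follows that $C$ is a cycle which meets every fibre of $\pi$ exactly once. In other words, the translates of $C$ by $\Ev(Z)$ partition the cube.

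Consider any $r$ consecutive letters of $W$. By Proposition \ref{pro-torus}(i), they consist of at most $a$ consecutive letters of $H_A$, at most $a$ consecutive letters of $H_B$, and at most $c$ consecutive letters of $U^2$. They are therefore distinct, and $W$ is $r$-spaced.

Each of the two copies of $U$ begins with at least two blocks $z_1\cdots z_c$. Let $S$ and $S'$ be the shortest segments of $W$ which contain the second block of the first copy and of the second copy, respectively. In both directions, at least $c$ letters of $Z$ lie strictly between $S$ and $S'$, and between either segment and any $j$. Since $r$ consecutive letters of $W$ include at most $c$ letters of $Z$, the segments $S$ and $S'$ are at distance at least $r$ from each other and from every $j$.

Proposition \ref{pro-join}, applied with $Y=\{z_1,\dots,z_c\}$, now gives an $r$-spaced cycle on $V(C)+\Ev(Z)$. This is a Hamilton cycle of the $(2m+9)$-cube.
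\end{proof}

\subsection{The remaining cases}

We use Observation \ref{obs-mono} throughout. If $n\le10$, then there is nothing to prove. By Proposition \ref{pro-power}, we have $\rho(n)\ge8$ for $n\ge11$ and $\rho(n)\ge16$ for $n\ge19$. This gives $\rho(n)\ge n-11$ for all $n\le24$.

Suppose that $n\ge25$, and let $a\ge8$ be the power of $2$ for which $2a+9\le n\le4a+8$. If $n\le4a+4$, then $m=\lfloor(n-9)/2\rfloor$ satisfies $a\le m\le2a-3$, and Proposition \ref{pro-odd} gives
$$\rho(n)\ge\rho(2m+9)\ge2m-1\ge n-11 .$$
If $n\ge4a+5$, then Proposition \ref{pro-power} gives
$$\rho(n)\ge\rho(4a+3)\ge4a\ge n-8 .$$
Theorem \ref{the-main} follows, and with it an affirmative answer to Problem \ref{prob}. \qed

\end{document}
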